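\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tQ}{\tilde{\mathcal{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\parskip=\medskipamount

\begin{document}
\title[Periodic Teichm\"uller orbits and veering triangulations]
{Periodic orbits of the Teichm\"uller flow and veering triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cQ$ be a component of a stratum of abelian or quadratic
differentials. We give a short proof of Hamenst\"adt's theorem that the
periodic orbits of the Teichm\"uller flow in $\cQ$ equidistribute
towards the invariant Lebesgue measure, in the weak topology of the
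ambient moduli space. The proof combines mixing with a volume count in
cones of period coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Teichm\"uller flow} $\Phi^t$ multiplies horizontal lengths on
a flat surface by $e^t$ and vertical lengths by $e^{-t}$. Fix a
non-exceptional surface $S$ of finite type. Let $\cM$ be the moduli
space of area one abelian differentials on $S$, or that of area one
quadratic differentials with at most simple poles at the punctures.
Each component $\cQ\subset\cM$ of a stratum carries an invariant
probability measure $\lambda$ in the Lebesgue measure class, and
$\lambda$ is mixing \cite{M82,V82,V86}. Its entropy $h$ is the complex
dimension of the stratum before the area is normalized.

By work of Bowen \cite{B72} and Margulis \cite{Mar04}, the periodic
orbits of a mixing Anosov flow equidistribute towards the measure of
maximal entropy. Hamenst\"adt \cite{H13} established the counterpart
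for $\Phi^t$, and the purpose of this note is to prove her result by
elementary means. For a periodic orbit $\gamma\subset\cQ$ write
$\ell(\gamma)$ for its prime period and $\delta(\gamma)$ for its length
measure, of total mass $\ell(\gamma)$.

\begin{theo}
Let $\cQ\subset\cM$ be any component of a stratum and put
\[\mu_R=he^{-hR}\sum_{\gamma\subset\cQ,\ \ell(\gamma)\le R}
\delta(\gamma).\]
Then $\int f\,d\mu_R\to\int f\,d\lambda$ as $R\to\infty$, for every
continuous function $f$ on $\cM$ with compact support.
\end{theo}

The 2010 preprint of \cite{H13} omits the factor $h$. This is a matter
of normalization: without the factor, the limit is $\lambda/h$. Note
that the support of $f$ may meet the boundary of $\cQ$. So the theorem
includes the statement that no mass escapes to smaller strata.

The proof in \cite{H13} uses the boundary of the curve graph, the Hodge
norm, and train track coordinates about boundary points of $\cQ$. Eskin
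and Mirzakhani \cite{EM11} for the principal stratum, and Eskin,
Mirzakhani and Rafi \cite{EMR19} in general, use random walks and the
Hodge norm to show that the number of all periodic orbits of period at
most $R$ is asymptotic to $e^{hR}/hR$. The theorem gives the lower bound
in this count. The upper bound is a separate matter which we neither use
nor reprove. For symbolic approaches see \cite{Bu09,H11}.

Our argument takes place in period coordinates. A veering triangulation
$T$ defines a chart which is a product $X\times Y$ of two convex cones.
A long return of the flow to this chart is recorded by a volume
preserving linear map $g$ with $gX\subset X$ and $g^{-1}Y\subset Y$.
For a suitable ball $B\subset X$, the sets $gB$ have bounded overlap.
Comparing volumes shows that among the maps of norm at most $L$, only
$o(L^h)$ fail to contract the cones strongly, and few push them close to
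their boundaries. The first fact replaces hyperbolicity in Margulis'
argument. The second excludes escape of mass, because a periodic orbit
of period $\ell$ through a compact subset of $\cM$ gives a map of norm
$O(e^\ell)$. Besides period coordinates and mixing, we use Birkhoff's
contraction theorem, Delaunay triangulations, and minimality of
foliations without saddle connections.

Most of the ingredients have a history. Veering triangulations are due
to Agol \cite{A11}, and their flat description to Gu\'eritaud
\cite{G16}. Their partial order and their cones of widths and heights
are studied in \cite{MT17,F18,BDGGS19}. The facts in Section 3 are
essentially known from these papers, and we include direct proofs.
Contraction of cones along recurrent orbits goes back to Veech
\cite{V82}, and Bufetov \cite{Bu09} combined such cones with Margulis'
argument for zippered rectangles. Closest to our setting is Frankel
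\cite{F18}, who proves closing lemmas with Delaunay triangulations and
Hilbert metrics. The weighted integral in Section 5 follows Roblin
\cite{R03}. Mass near the boundary is also compared with volume in
\cite{H13}, and intersection numbers of triangulations are central in
\cite{EMR19}. What we add is the count of Section 4 and its use for both
difficulties at once.

Section 2 fixes notation and Section 3 sets up the charts. After the
count in Section 4, equidistribution within one chart is shown in
Section 5. The theorem is deduced in Section 6.

\section{Strata and cones}

In this section we collect the standard facts which are needed.

\subsection{Period coordinates}

Let $\Sigma$ be the set of \emph{singular points}, that is, zeros and
punctures. Consider the differentials of arbitrary area which rescale to
points of $\cQ$, marked up to isotopy relative to $\Sigma$. In the
quadratic case the marking includes the choice of a square root on the
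orientation double cover. Let $\tQ$ be a connected component of this
space, let $\tQ^1$ be its area one locus, and let $\pi:\tQ^1\to\cQ$ be
the projection. We refer to \cite{V86,V90} for what follows.

The real and imaginary parts of the periods define a local homeomorphism
\[\tQ\to V\times V,\qquad q\mapsto(x,y).\]
Here $V$ is the first real cohomology group relative to $\Sigma$, or its
anti-invariant part on the double cover, and $\dim V=h$. The area is a
bilinear function $a(x,y)$, and $\Phi^t$ acts by
$(x,y)\mapsto(e^tx,e^{-t}y)$. An arc $\alpha$ with endpoints in $\Sigma$
defines up to sign a linear form on $V$, which we also call $\alpha$.
A saddle connection $\alpha$ has \emph{width} $|\alpha(x)|$ and
\emph{height} $|\alpha(y)|$.

Let $G$ be the group of homeomorphisms of $\tQ$ induced by changes of
marking. It acts properly discontinuously and commutes with the flow,
and $\cQ=\tQ^1/G$. An element $g$ acts on periods by
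$(x,y)\mapsto(gx,gy)$, through a linear map which preserves $a$ and the
Lebesgue measure $\vol$ on $V$. For $g\ne1$ this map is not the
identity, because $\tQ$ is connected. Hence the set $Z\subset\tQ^1$ of
points with nontrivial stabilizer is a closed invariant null set. We
write $\lambda$ also for the lift of $\lambda$ to $\tQ^1$. Up to a
constant factor, $\lambda(E)$ is the volume of
$\{rq\mid q\in E,\ 0<r\le1\}$ in period coordinates.

{\bf Remark:} If abelian differentials are identified with their
squares, one adds $\omega\mapsto-\omega$ to $G$. Nothing else changes.

\subsection{The Hilbert metric}

Let $X=\{x\in V\mid\alpha_i(x)>0\text{ for all }i\}$ be a nonempty cone
defined by finitely many linear forms which span $V^*$. The
\emph{Hilbert metric}
\[d_X(x,x')=\log\max_{i,j}
\frac{\alpha_i(x)\,\alpha_j(x')}{\alpha_i(x')\,\alpha_j(x)}\]
is a proper metric on the set of rays in $X$. A subcone $X'$ has finite
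diameter if and only if $\overline{X'}-\{0\}\subset X$. We use two
properties.
\begin{enumerate}
\item[(H1)] Let $\phi,\phi'$ be linear forms which are positive on $X$.
On a subset of $X\cap\{\phi=1\}$ of diameter at most $\epsilon$, any two
values of $\phi'$ have ratio at most $e^\epsilon$.
\item[(H2)] If $X'\subset X$ is another such cone, of $d_X$-diameter
$\Delta\le\infty$, then $d_X\le\tanh(\Delta/4)\,d_{X'}$ on $X'$.
\end{enumerate}
The first is immediate from the definition. The second is Birkhoff's
theorem \cite{Bi57}.

\section{Veering triangulations}

The goal of this section is to construct product charts and to describe
how two of them overlap.

A \emph{veering triangulation} of $q\in\tQ$ is a triangulation $T$ with
vertex set $\Sigma$ whose edges are saddle connections, none horizontal
or vertical, such that every triangle has sides of both positive and
negative slope. If $q$ has periods $(x_0,y_0)$, put
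\begin{align*}
X_T&=\{x\in V\mid\alpha(x)\alpha(x_0)>0\text{ for all edges }
\alpha\in T\},\\
Y_T&=\{y\in V\mid\alpha(y)\alpha(y_0)>0\text{ for all edges }
\alpha\in T\}.
\end{align*}
We regard these cones as part of the data of $T$. Up to change of
marking there are finitely many veering triangulations, since there are
finitely many gluing patterns and choices of signs.

If two sides $(u_1,v_1),(u_2,v_2)$ of a triangle have slopes of opposite
signs, then $u_1v_2$ and $-u_2v_1$ have the same sign. So the triangle
cannot degenerate while these coordinates keep their signs. For every
$(x,y)\in X_T\times Y_T$ we can therefore glue triangles with sides
$\pm(\alpha(x),\alpha(y))$ to a differential $\psi_T(x,y)\in\tQ$. The
map $\psi_T$ is a continuous section of the period map. Its image $U_T$
is the open, flow invariant set of all differentials of which $T$ is a
veering triangulation. For $g\in G$ we write $gT$ for the image of $T$
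under any change of marking inducing $g$. The cones $X_{gT}=gX_T$,
$Y_{gT}=gY_T$ and the map $\psi_{gT}$ do not depend on this choice.

Sections of a local homeomorphism over a connected set coincide if they
agree at one point. Thus if $U_T$ meets $U_{T'}$, then
\begin{equation}\label{agree}
\psi_T=\psi_{T'}\quad\text{on }(X_T\cap X_{T'})\times(Y_T\cap Y_{T'}).
\end{equation}
Write $T\le T'$ if $U_T$ meets $U_{T'}$ and
\[X_{T'}\subset X_T,\qquad Y_T\subset Y_{T'}.\]
This relation is $G$-invariant, and it is transitive by (\ref{agree}).
Let $\Delta(T,T')\le\infty$ be the larger of the diameters of $X_{T'}$
in $X_T$ and of $Y_T$ in $Y_{T'}$. Rotation by a right angle,
$(x,y)\mapsto(-y,x)$, commutes with $G$, exchanges widths and heights,
and reverses $\le$. Arguments \emph{by symmetry} refer to this rotation.

Call $q$ \emph{generic} if it has no horizontal or vertical saddle
connection. Rectangles are always immersed, with horizontal and vertical
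sides. A rectangle is \emph{empty} if its interior contains no singular
point. Two saddle connections \emph{cross} if they intersect
transversely at an interior point.

\begin{lemma}\label{rect}
\begin{enumerate}
\item Each edge of a veering triangulation is a diagonal of an empty
rectangle.
\item Let $q$ be generic, and let two crossing saddle connections be
diagonals of empty rectangles. Develop the rectangles into the plane
from a crossing point. Then one reaches strictly further both left and
right, and the other reaches strictly further both up and down.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise some vertical segment $v$ runs from an interior point of
an edge $\alpha$ to a singular point whose level is strictly between the
levels of the endpoints of $\alpha$. Choose $\alpha,v$ so that $v$
crosses as few edges as possible, and say that $v$ points up. Let $z$ be
the third vertex of the triangle which $v$ enters. This triangle has
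sides of both slopes, so $z$ lies outside the closed rectangle spanned
by $\alpha$. Hence $v$ does not end at $z$, and it leaves through a side
$\alpha'$. Either $\alpha'$ contains the upper endpoint of $\alpha$, or
it joins the lower endpoint to $z$. In the second case $z$ is higher
than the upper endpoint, as otherwise it would lie in the rectangle. In
both cases $\alpha'$ and the rest of $v$ contradict minimality.

(2) Since $q$ is generic, each closed rectangle contains no singular
point other than the endpoints of its diagonal. So each of the four
endpoints lies outside the other rectangle. Put the crossing point at
the origin. For an endpoint in the upper right quadrant, its own
rectangle then reaches strictly further up or strictly further right,
and similarly in the other quadrants. If the slopes have the same sign,
the steeper diagonal must win both vertical directions and the other one
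both horizontal directions. If the signs are opposite, adjacent
quadrants belong to different diagonals and cannot win the same
direction. So either every quadrant wins the direction clockwise from
it, or every quadrant wins the direction counterclockwise from it. Both
cases give the claim.
\end{proof}

\begin{proposition}\label{markov}
Let $T,T'$ be veering triangulations of $q$. Suppose that whenever
$\alpha\in T$ and $\beta\in T'$ cross, $\beta$ has smaller width than
$\alpha$. Then $T\le T'$, and each such crossing pair satisfies
$|\beta|\le|\alpha|$ on $X_{T'}$ and $|\alpha|\le|\beta|$ on $Y_T$.
\end{proposition}
\begin{proof}
Saddle connections form no bigons in the complement of $\Sigma$, so the
same pairs cross at every point of $U_T\cap U_{T'}$. Call a vector in
$V$ irrational if it avoids the kernels of the countably many nonzero
forms defined by arcs. A differential with irrational periods is
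generic. The hypothesis is open, so we may assume that the periods
$x_0,y_0$ of $q$ are irrational. By Lemma \ref{rect}, crossing pairs
satisfy $|\alpha(y_0)|<|\beta(y_0)|$.

Let $x\in X_T\cap X_{T'}$ be irrational. By (\ref{agree}), both
triangulations are veering for $\psi_T(x,y_0)$. The heights have not
changed, so Lemma \ref{rect} gives $|\beta(x)|<|\alpha(x)|$ for crossing
pairs. By continuity $|\beta|\le|\alpha|$ on $X_T\cap X_{T'}$. Now every
edge of $T$ either belongs to $T'$ or crosses an edge of $T'$. Hence no
edge of $T$ vanishes at a limit point of $X_T\cap X_{T'}$ in $X_{T'}$.
Thus $X_T\cap X_{T'}$ is open and closed in $X_{T'}$, and
$X_{T'}\subset X_T$. The statements about heights follow by symmetry.
\end{proof}

In particular, $T\le T'$ as soon as every edge of $T'$ is narrower than
every edge of $T$. Call $q$ \emph{recurrent} if
$g_n^{-1}\Phi^{t_n}q\to q$ for some $g_n\in G$ and $t_n\to\infty$.
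Almost every $q$ is generic and recurrent.

\begin{lemma}\label{contract}
Let $q\in U_T$ be generic and recurrent, and let $\theta>0$. There is
$w>0$ such that every veering triangulation $T'$ of $q$ with all widths
at most $w$ satisfies $T\le T'$ and $\Delta(T,T')\le\theta$. Such
triangulations $T'$ exist.
\end{lemma}
\begin{proof}
Let $g_n,t_n$ be as in the definition. If $T_1$ is any veering
triangulation of $q$, then so is $g_nT_1$ for large $n$. Its widths tend
to zero and its heights tend to infinity.

The vertical foliation of $q$ has no saddle connection and is therefore
minimal \cite[\S11]{S84}. So every sufficiently long vertical segment
meets the middle third of every edge of $T$. For large $n$, the empty
rectangle spanned by an edge of $g_nT$ is then so tall and thin that
every edge of $T$ traverses it from left to right. Fix such an $n$ and
put $T_1=g_nT$. Every edge of $T$ crosses every edge of $T_1$. By
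Proposition \ref{markov}, $T\le T_1$, and on $\overline{X_{T_1}}$ we
have $\min_{\alpha\in T}|\alpha|\ge\max_{\beta\in T_1}|\beta|$. Thus
$\overline{X_{T_1}}-\{0\}\subset X_T$. Likewise
$\overline{Y_T}-\{0\}\subset Y_{T_1}$, and so
$\Delta_0=\Delta(T,T_1)$ is finite.

After passing to a subsequence, Proposition \ref{markov} gives
\[T\le T_1\le g_1T\le g_1T_1\le g_2T\le g_2T_1\le\cdots,\]
and $\Delta(g_iT,g_iT_1)=\Delta_0$ for all $i$. If $w$ is less than all
widths of $g_nT_1$, then $g_nT_1\le T'$. Applying (H2) along the chain
yields $\Delta(T,T')\le\Delta_0\tanh(\Delta_0/4)^n$.
\end{proof}

An \emph{axis} of $g\in G$ is a flow line in $\tQ^1$ on which
$gq=\Phi^\ell q$ for some $\ell>0$. Its points are recurrent. They are
also generic, since a horizontal or vertical saddle connection would
give arbitrarily short saddle connections on one surface.

\begin{corollary}\label{axis}
An element $g\in G$ has at most one axis in $U_T$.
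\end{corollary}
\begin{proof}
If there is one, Lemma \ref{contract} gives $\Delta(T,g^nT)\to0$. The
periods of any point on an axis in $U_T$ satisfy $x\in g^nX_T$ and
$y\in g^{-n}Y_T$ for all $n$. This determines the rays of $x$ and $y$.
\end{proof}

\section{Counting by volume}

In this section and the next we fix a veering triangulation $T$ and
write $X=X_T$, $Y=Y_T$. The norm $|v|=\sum_{\alpha\in T}|\alpha(v)|$ on
$V$ is linear on $X$ and on $Y$. Let $X_1\subset X$ and $Y_1\subset Y$
be the sets of unit vectors, equipped with the Hilbert metrics, and let
$\|g\|$ be the operator norm. Put
\[G_T=\{g\in G\mid T\le gT\},\qquad\Delta(g)=\Delta(T,gT).\]
For $g\in G_T$, the cones $gX\subset X$ and $g^{-1}Y\subset Y$ have
diameter at most $\Delta(g)$. The following is the key estimate.

\begin{proposition}\label{count}
\begin{enumerate}
\item For every $\theta>0$, the number of $g\in G_T$ with $\|g\|\le L$
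and $\Delta(g)>\theta$ is $o(L^h)$ as $L\to\infty$.
\item For every $\epsilon>0$ there are compact sets $P\subset X_1$ and
$P'\subset Y_1$ with the following property. For large $L$, all but at
most $\epsilon L^h$ of the elements $g\in G_T$ with
$\|g\|,\|g^{-1}\|\le L$ satisfy $gX\subset\R_+P$ and
$g^{-1}Y\subset\R_+P'$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Fubini's theorem there is $y_0\in Y$ such that $\psi_T(x,y_0)$ is
generic and recurrent for almost every $x\in X$. By Lemma
\ref{contract} there is $T_1\ge T$ with $\Delta(T,T_1)<\infty$. Choose a
closed ball $B\subset X_{T_1}\cap\{|x|\le1\}$. Since
$\overline Y-\{0\}\subset Y_{T_1}$, the set
\[D=\{\psi_{T_1}(x,y)\mid x\in B,\ y\in\overline Y,\ a(x,y)=1\}\]
is compact. By proper discontinuity there is $M$ such that no point lies
in $gD$ for more than $M$ elements $g\in G$.

Let $g\in G_T$ and $x\in gB$. We have $T\le gT\le gT_1$ and
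$g^{-1}y_0\in Y$. Hence by (\ref{agree}) the point
$\psi_T(x,y_0/a(x,y_0))$ lies in $gD$. This point depends only on $x$,
so $x$ lies in at most $M$ of the sets $gB$, $g\in G_T$. As $G$
preserves volume, every subset $A\subset G_T$ satisfies
\begin{equation}\label{volume}
\#A\le\frac{M}{\vol B}\,L^h\,
\vol\Bigl(\bigcup_{g\in A}L^{-1}gB\Bigr).
\end{equation}
If $\|g\|\le L$ for all $g\in A$, the union lies in $X\cap\{|x|\le1\}$.

(1) Let $E_L$ be the set of $x\in X$, $|x|\le1$, such that
$\psi_T(x,y_0)$ has a veering triangulation $T'\ge T$ with widths at
most $1/L$ and $\Delta(T,T')>\theta$. These sets decrease with $L$, and
their intersection is a null set by Lemma \ref{contract}. Thus
$\vol E_L\to0$. If $g$ is one of the elements to be counted, then
$L^{-1}gB\subset E_L$, as one sees by taking $T'=gT$. Now apply
(\ref{volume}).

(2) Choose a compact set $P_0\subset X_1$ such that
$(X-\R_+P_0)\cap\{|x|\le1\}$ has volume at most $\epsilon\vol B/4M$. Let
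$P$ be the closed $1$-neighborhood of $P_0$. If $\Delta(g)\le1$ and
$gX\not\subset\R_+P$, then $gX$ is disjoint from $\R_+P_0$. By
(\ref{volume}) at most $\epsilon L^h/4$ such $g$ have $\|g\|\le L$. By
(1), only $o(L^h)$ elements with $\|g\|\le L$ have $\Delta(g)>1$. The
set $P'$ is obtained by symmetry, with $g^{-1}$ in place of $g$.
\end{proof}

\section{Equidistribution in a chart}

Let $U_T^1=U_T\cap\tQ^1$. If $g$ has an axis in $U_T^1$, let $\ell(g)$
be its translation length along this axis and let $\delta(g)$ be the
length measure on the axis. Define
\[\nu_R=he^{-hR}\sum_{\ell(g)\le R}\delta(g).\]
By proper discontinuity, only finitely many terms meet a given compact
set. This section is devoted to the proof of

\begin{proposition}\label{local}
We have $\int f\,d\nu_R\to\int f\,d\lambda$ for every continuous
function $f$ on $U_T^1$ with compact support.
\end{proposition}

We identify $U_T^1$ with $X_1\times Y_1\times\R$ through
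\[(\xi,\eta,s)=(x/|x|,\ y/|y|,\ \log|x|).\]
The flow translates $s$. Polar coordinates in $X$ and $Y$ give
\[d\lambda=\rho(\xi,\eta)\,d\xi\,d\eta\,ds,\qquad
\rho=\mathrm{const}\cdot a(\xi,\eta)^{-h},\]
where $d\xi,d\eta$ are Lebesgue measures on the affine slices $X_1,Y_1$.

Closing an orbit is now linear algebra. Let $g\in G_T$ with
$\Delta(g)<\infty$. By (H2), $g$ and $g^{-1}$ induce strict contractions
of $X_1$ and $Y_1$, respectively. Their fixed points satisfy
$g\xi_g=e^\ell\xi_g$ and $g^{-1}\eta_g=e^{\ell'}\eta_g$. We have
$\ell=\ell'$ because $a(g\xi_g,\eta_g)=a(\xi_g,g^{-1}\eta_g)$. If
$\ell>0$, then by (\ref{agree}) the line $\{(\xi_g,\eta_g)\}\times\R$ is
the axis of $g$, and $\ell(g)=\ell=\log|g\xi_g|$.

An \emph{$\epsilon$-box} is a compact set $P\times P'\times I$ of
positive measure such that $P$, $P'$ and the interval $I$ have diameter
at most $\epsilon$.

\begin{lemma}\label{box}
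Let $W_i=P_i\times P_i'\times I$ $(i=1,2)$ be $\epsilon$-boxes with
$P_1,P_1'$ contained in the interiors of $P_2,P_2'$. Then
\[\limsup_{R\to\infty}\nu_R(W_1)\le e^{4h\epsilon}\lambda(W_2),\qquad
\liminf_{R\to\infty}\nu_R(W_2)\ge e^{-4h\epsilon}\lambda(W_1).\]
\end{lemma}
\begin{proof}
Let $n_i(R)$ be the number of $g$ with $\ell(g)\le R$ whose axis meets
$W_i$. Then $\nu_R(W_i)=he^{-hR}|I|\,n_i(R)$.

On $W_2$ the widths of the edges of $T$ are bounded above and away from
zero. So by Proposition \ref{markov} there is $t_0>2\epsilon$ such that
$g\in G_T$ whenever $W_2$ meets $\Phi^{-t}gW_2$ for some $t\ge t_0$. Put
\[J_i(g,R)=\int_{t_0}^Rhe^{ht}\lambda(W_i\cap\Phi^{-t}gW_i)\,dt.\]
The function $\sum_{g\in G}1_{gW_i}$ descends to a bounded function on
$\cQ$ with integral $\lambda(W_i)$. Its correlation at time $t$ is
$\sum_g\lambda(W_i\cap\Phi^{-t}gW_i)$. Therefore mixing gives
\begin{equation}\label{mixing}
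\sum_{g\in G_T}J_i(g,R)=(1+o(1))\,e^{hR}\lambda(W_i)^2.
\end{equation}

We next compute a single term. Let $g\in G_T$ and put
$\tau(\xi')=\log|g\xi'|$. By (\ref{agree}), the relation
$g^{-1}\Phi^t(\xi,\eta,s)=(\xi',\eta',s')$ holds precisely when
\[\xi=\frac{g\xi'}{|g\xi'|},\qquad
\eta'=\frac{g^{-1}\eta}{|g^{-1}\eta|},\qquad t=\tau(\xi')+s'-s.\]
Since $g$ preserves volume, $d\xi=e^{-h\tau(\xi')}d\xi'$. Hence
\[J_i(g,R)=h\int\rho(\xi,\eta)\,e^{h(s'-s)}\,d\xi'\,d\eta\,ds'\,ds.\]
The integral is over those $(\xi',\eta,s',s)\in W_i\times I$ for which
\begin{equation}\label{constraints}
\xi\in P_i,\qquad\eta'\in P_i',\qquad t_0\le t\le R.
\end{equation}
By (H1), the integrand differs from $\rho(\xi',\eta)$ by a factor of at
most $e^{2h\epsilon}$. Thus
\begin{equation}\label{upper}
J_i(g,R)\le e^{2h\epsilon}h|I|\lambda(W_i).
\end{equation}
If (\ref{constraints}) holds on all of $W_i\times I$, then also
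\begin{equation}\label{lower}
J_i(g,R)\ge e^{-2h\epsilon}h|I|\lambda(W_i).
\end{equation}

Again by (H1), $\tau$ varies by at most $\epsilon$ on $P_2$. Moreover
there is $C>0$ such that $C\xi'\pm v\in X$ for all $\xi'\in P_2$ and
$|v|\le1$. Then $Cg\xi'\pm gv\in X$, and so
\begin{equation}\label{norm}
\|g\|\le Ce^{\tau(\xi')}\qquad(\xi'\in P_2).
\end{equation}
Fix $\theta>0$ such that the closed $\theta$-neighborhoods of $P_1,P_1'$
lie in $P_2,P_2'$. Call $g\in G_T$ \emph{good} if $\Delta(g)\le\theta$.
By (\ref{norm}) and Proposition \ref{count}, among the $g\in G_T$ for
which $\tau\le R+\epsilon$ somewhere on $P_2$, only $o(e^{hR})$ are not
good. A good element for which $gX$ meets $P_1$ and $g^{-1}Y$ meets
$P_1'$ satisfies
\begin{equation}\label{inside}
gX\subset\R_+P_2,\qquad g^{-1}Y\subset\R_+P_2'.
\end{equation}

Consider the elements counted by $n_1(R-2\epsilon)$. All but
$o(e^{hR})$ of them have $\ell(g)\ge t_0+2\epsilon$ and are good. These
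satisfy (\ref{inside}), and $|t-\ell(g)|\le2\epsilon$ on $W_2\times I$.
So (\ref{lower}) applies to them with $i=2$, and (\ref{mixing}) gives
\[e^{-2h\epsilon}h|I|\,n_1(R-2\epsilon)\le
e^{hR}\bigl(\lambda(W_2)+o(1)\bigr).\]
This is the first inequality.

Now suppose that $J_1(g,R)>0$. Then $\tau$ takes a value in
$[t_0-\epsilon,R+\epsilon]$ on $P_1$, so all but $o(e^{hR})$ of these
elements are good. The good ones satisfy (\ref{inside}). Hence
$(\xi_g,\eta_g)\in P_2\times P_2'$ and
$0<\tau(\xi_g)\le R+2\epsilon$, so they are counted by
$n_2(R+2\epsilon)$. By (\ref{mixing}) and (\ref{upper}),
\[e^{2h\epsilon}h|I|\,n_2(R+2\epsilon)\ge
e^{hR}\bigl(\lambda(W_1)-o(1)\bigr).\]
This is the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We may assume $f\ge0$. Cover its support by the cubes of a fine grid in
affine coordinates on $X_1\times Y_1\times\R$. Each cube lies between a
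slightly larger $\epsilon$-box and a slightly smaller one in its
interior. By Lemma \ref{box}, the limit points of $\int f\,d\nu_R$ lie
between $e^{-4h\epsilon}$ times the lower Riemann sum for
$\int f\,d\lambda$ and $e^{4h\epsilon}$ times the upper one. Now refine
the grid and let $\epsilon\to0$.
\end{proof}

\section{Proof of the theorem}

It remains to pass from the charts to $\cM$. We use the following form
of the Delaunay construction. \emph{Every generic differential has a
triangulation with vertex set $\Sigma$ by saddle connections, each of
which is contained in an empty square.} This is
\cite[Proposition 2.1]{G16}, after cutting any quadrilateral cell along
a diagonal. It is stated there for periodic points, but the proof uses
only genericity; see also \cite[Section 3]{F18}. We call such a
triangulation \emph{Delaunay}. It is veering, because in a triangle
whose slopes all have the same sign, one vertex lies inside the
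rectangle spanned by the opposite side.

The next lemma is the only place where the topology of $\cM$ matters.

\begin{lemma}\label{compact}
For every compact set $K\subset\cM$ there is $C>0$ with the following
property. Let $q\in\tQ^1$ satisfy $\pi(q)\in K$ and $gq=\Phi^\ell q$
with $\ell>0$, and let $T$ be a Delaunay triangulation of $q$. Then
$g\in G_T$, and for the norm defined by $T$ we have
\[|x|,|y|\le C,\qquad\|g\|,\|g^{-1}\|\le Ce^\ell,\]
where $(x,y)$ are the periods of $q$.
\end{lemma}
\begin{proof}
The triangulation $gT$ is Delaunay for $\Phi^\ell q$, and hence veering
for $q$. Suppose that $\alpha\in T$ crosses $\beta\in gT$ and that
$\beta$ is not narrower than $\alpha$. By Lemma \ref{rect}, the levels
of the endpoints of $\beta$ lie strictly between those of $\alpha$. So
$\beta$ traverses the empty square containing $\alpha$ from left to
right, and $|\beta(x)|\ge|\alpha(y)|$. The symmetric argument on
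$\Phi^\ell q$, for the empty square containing $\beta$, gives
$e^{-\ell}|\alpha(y)|\ge e^\ell|\beta(x)|$. This is a contradiction.
Thus $g\in G_T$ by Proposition \ref{markov}.

Lift $K$ to a compact set of differentials over the Teichm\"uller space
of $S$. By residual finiteness, $S$ has a regular cover of some finite
degree $d$ to which no simple loop about a puncture lifts as a loop.
After filling in the punctures, our differentials pull back to a compact
family of holomorphic differentials on a closed surface $\hat S$. By
compactness their flat metrics have bounded diameter, and there is $r>0$
such that all loops of length at most $2r$ in $\hat S$ are contractible.
The side of an empty square is at most twice the diameter. This bounds
the lengths of the edges of $T$, and hence $|x|$ and $|y|$. It follows
that the edges of $gT$ have length $O(e^\ell)$ on $q$.

All cone angles on $\hat S$ are at least $2\pi$, so a geodesic is
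determined by its homotopy class with fixed endpoints. Two straight
segments of length at most $r$ in $\hat S$ therefore cross at most once.
Consequently, saddle connections of $q$ of lengths $l_1,l_2$ cross at
most $d(1+l_1/r)(1+l_2/r)$ times. So $T$ and $gT$ have $O(e^\ell)$
crossings.

An edge of one triangulation which crosses the other one $n$ times is
homotopic to a path of at most $n+1$ of its edges. Its linear form is a
signed sum of the forms of these edges. Hence the norms
\[|v|=\sum_{\alpha\in T}|\alpha(v)|\quad\text{and}\quad
|g^{-1}v|=\sum_{\beta\in gT}|\beta(v)|\]
agree up to a factor $O(e^\ell)$, as required.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $T_1,\dots,T_k$ represent the veering triangulations up to change of
marking, and put $\Omega=\bigcup_i\pi(U_{T_i}^1-Z)$. This is an open
subset of $\cQ$. It has full measure since generic differentials have
Delaunay triangulations. In each chart, every lift of a periodic orbit
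is an axis, so $\mu_R(\pi E)\le\nu_R(E)$ for all Borel sets $E$.

\emph{Step 1: convergence on $\Omega$.} Let $O$ be an open, relatively
compact subset of $U_{T_i}^1-Z$ on which $\pi$ is injective. By proper
discontinuity, the periods of periodic points in $\pi O$ are bounded
below by some $p_0>0$. A point of $O$ whose image has prime period $p$
has trivial stabilizer. It therefore lies on the axes of exactly
$\lfloor R/p\rfloor$ elements $g$ with $\ell(g)\le R$. This number
exceeds one only if $p\le R/2$. Hence for $E\subset O$,
\[0\le\nu_R(E)-\mu_R(\pi E)\le\frac{R}{p_0}\,e^{-hR/2}\,\nu_{R/2}(O).\]
By Proposition \ref{local} the right hand side tends to zero. The same
proposition and a partition of unity now give
$\int f\,d\mu_R\to\int f\,d\lambda$ for all continuous $f$ with compact
support in $\Omega$.

\emph{Step 2: no escape of mass.} Let $K\subset\cM$ be compact. We claim
that for every $\epsilon>0$ there is a compact set $K'\subset\Omega$
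with
\begin{equation}\label{tight}
\limsup_{R\to\infty}\mu_R(K-K')\le C'\epsilon,
\end{equation}
where $C'$ does not depend on $\epsilon$.

A periodic point in $K\cap\cQ$ of prime period $\ell\le R$ has a lift
$q$ for which some $T_i$ is Delaunay. Choose $g$ with $gq=\Phi^\ell q$.
By Lemma \ref{compact} we have $g\in G_{T_i}$,
$\|g^{\pm1}\|\le Ce^R$ and $|x|,|y|\le C$. As $a(x,y)=1$, the coordinate
$s=\log|x|$ of $q$ lies in a compact interval $I$ which depends only on
$K$.

Let $P_i,P_i'$ be the sets given for $T_i$ and $\epsilon$ by part (2) of
Proposition \ref{count}, and put $W_i=P_i\times P_i'\times I$. We have
$x\in gX_{T_i}$ and $y\in g^{-1}Y_{T_i}$. So for large $R$, the point
$q$ lies in $W_i$ unless $g$ is one of at most $\epsilon C^he^{hR}$
exceptional elements. By Corollary \ref{axis}, each of these accounts
for at most one orbit segment of length $|I|$. Thus
\[\limsup_{R\to\infty}\mu_R\Bigl(K-\bigcup_i\pi W_i\Bigr)\le
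hk|I|C^h\epsilon.\]
The set $Z\cap W_i$ is compact and null, so it has an open neighborhood
$O_i$ in $W_i$ with $\lambda(\overline{O_i})\le\epsilon$. By Proposition
\ref{local},
\[\limsup_{R\to\infty}\mu_R(\pi O_i)\le
\limsup_{R\to\infty}\nu_R(\overline{O_i})\le\epsilon.\]
Hence $K'=\bigcup_i\pi(W_i-O_i)$ satisfies (\ref{tight}).

\emph{Step 3: conclusion.} Let $f$ be continuous on $\cM$ with compact
support $K$, and let $K'$ be as in (\ref{tight}). Choose a continuous
function $\chi:\Omega\to[0,1]$ with compact support such that $\chi=1$
on $K'$ and $\int(1-\chi)\,d\lambda\le\epsilon$. Step 1 applies to
$f\chi$, and (\ref{tight}) controls $f(1-\chi)$. We obtain
\[\limsup_{R\to\infty}\Bigl|\int f\,d\mu_R-\int f\,d\lambda\Bigr|\le
(C'+1)\,\epsilon\,\sup|f|.\]
Since $\epsilon>0$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{BDGGS19}

\bibitem[A11]{A11} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov
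mapping tori}, Contemp. Math. 560 (2011), 1--17.

\bibitem[BDGGS19]{BDGGS19} M.~Bell, V.~Delecroix, V.~Gadre,
R.~Guti\'errez-Romo, S.~Schleimer, \emph{Coding Teichm\"uller flow using
veering triangulations}, arXiv:1909.00890.

\bibitem[Bi57]{Bi57} G.~Birkhoff, \emph{Extensions of Jentzsch's
theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem[B72]{B72} R.~Bowen, \emph{Periodic orbits for hyperbolic
flows}, Amer. J. Math. 94 (1972), 1--30.

\bibitem[Bu09]{Bu09} A.~Bufetov, \emph{Logarithmic asymptotics for the
number of periodic orbits of the Teichm\"uller flow on Veech's space of
zippered rectangles}, Mosc. Math. J. 9 (2009), 245--261.

\bibitem[EM11]{EM11} A.~Eskin, M.~Mirzakhani, \emph{Counting closed
geodesics in moduli space}, J. Mod. Dyn. 5 (2011), 71--105.

\bibitem[EMR19]{EMR19} A.~Eskin, M.~Mirzakhani, K.~Rafi, \emph{Counting
closed geodesics in strata}, Invent. Math. 215 (2019), 535--607.

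\bibitem[F18]{F18} I.~Frankel, \emph{CAT$(-1)$-type properties for
Teichm\"uller space}, arXiv:1808.10022.

\bibitem[G16]{G16} F.~Gu\'eritaud, \emph{Veering triangulations and
Cannon--Thurston maps}, J. Topol. 9 (2016), 957--983.

\bibitem[H11]{H11} U.~Hamenst\"adt, \emph{Symbolic dynamics for the
Teichm\"uller flow}, arXiv:1112.6107.

\bibitem[H13]{H13} U.~Hamenst\"adt, \emph{Bowen's construction for the
Teichm\"uller flow}, J. Mod. Dyn. 7 (2013), 489--526; arXiv:1007.2289.

\bibitem[Mar04]{Mar04} G.~Margulis, \emph{On some aspects of the theory
of Anosov systems}, Springer Monographs in Mathematics, Springer, 2004.

\bibitem[M82]{M82} H.~Masur, \emph{Interval exchange transformations and
measured foliations}, Ann. of Math. 115 (1982), 169--200.

\bibitem[MT17]{MT17} Y.~Minsky, S.~Taylor, \emph{Fibered faces, veering
triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017),
1450--1496.

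\bibitem[R03]{R03} T.~Roblin, \emph{Ergodicit\'e et \'equidistribution
en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[S84]{S84} K.~Strebel, \emph{Quadratic differentials}, Springer,
1984.

\bibitem[V82]{V82} W.~Veech, \emph{Gauss measures for transformations on
the space of interval exchange maps}, Ann. of Math. 115 (1982),
201--242.

\bibitem[V86]{V86} W.~Veech, \emph{The Teichm\"uller geodesic flow},
Ann. of Math. 124 (1986), 441--530.

\bibitem[V90]{V90} W.~Veech, \emph{Moduli spaces of quadratic
differentials}, J. Analyse Math. 55 (1990), 117--171.

\end{thebibliography}

\end{document}
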